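\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{remark}[pro]{Remark}
\newtheorem{defi}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\Rot}{\mathsf{O}}
\newcommand{\um}{\underline{m}}
\newcommand{\om}{\overline{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Surface-Order Remainders in the Ground State Energy\\ of Coulomb Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rougerie and Serfaty expanded the ground state energy of $n$ trapped Coulomb charges in $\R^d$ up to a remainder $o(n^{2-2/d})$. We show that this remainder is $O(n^{2-3/d})$, the size of the energy of a boundary layer, in two situations: for every smooth trap with positive Laplacian in dimensions $2$, $8$ and $24$, and for constant equilibrium densities in every dimension. The droplet may have a singular boundary, and in our class of droplets this order is optimal. For a smooth variable density in the other dimensions, including $d=3$, we obtain $O(n^{2-14/(5d)})$ without any information on the structure of ground states. The proofs use nearly conformal deformations of the electric field, localized linear programming bounds, and a hierarchy of small-angle grain boundaries.
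\end{abstract}

\tableofcontents

\section{Introduction}

A Coulomb gas in dimension $d\ge2$ consists of $n$ identical classical charges held by a trap. In the mean-field scaling its Hamiltonian is
\begin{equation}
H_n(x_1,\dots,x_n)=\sum_{i\ne j}w(x_i-x_j)+n\sum_{i=1}^nV(x_i),
\end{equation}
where $w(x)=|x|^{2-d}$ for $d\ge3$ and $w(x)=-\log|x|$ for $d=2$, so that $-\Delta w=c_d\delta_0$. Throughout, $V$ is continuous, and $V$ (if $d\ge3$) or $V/2-\log|x|$ (if $d=2$) tends to $+\infty$ at infinity. Our subject is the ground state energy $E_n=\min H_n$ for large $n$.

Its leading term is $n^2\mathcal E[\mu_0]$, where the equilibrium measure $\mu_0$ minimizes
\[
\mathcal E[\mu]=\iint w(x-y)\,d\mu(x)\,d\mu(y)+\int V\,d\mu
\]
among probability measures. The support $\Sigma$ of $\mu_0$ is the droplet. The next term was found by Sandier and Serfaty \cite{SS} for $d=2$ and by Rougerie and Serfaty \cite{RS} for all $d$. It involves the minimum $\alpha_d$ of their renormalized energy $\mathcal W$ for a jellium of unit density. Define $\mathcal R_n$ by
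\begin{equation}\label{expansion}
\boxed{E_n=\begin{cases}
\displaystyle n^2\mathcal E[\mu_0]+\frac{\alpha_d}{c_d}\,n^{2-2/d}\int\mu_0^{2-2/d}+\mathcal R_n&\text{if }d\ge3,\\[2mm]
\displaystyle n^2\mathcal E[\mu_0]-\frac n2\log n+n\Big(\frac{\alpha_2}{2\pi}-\frac12\int\mu_0\log\mu_0\Big)+\mathcal R_n&\text{if }d=2.
\end{cases}}
\end{equation}
Theorem 2 of \cite{RS} gives $\mathcal R_n=o(n^{2-2/d})$ when $\partial\Sigma$ is $C^1$ and $\mu_0$ has a positive $C^1$ density on $\Sigma$.

How small is $\mathcal R_n$? About $n^{1-1/d}$ particles lie along the edge of the droplet, and each carries a microscopic energy of order $n^{1-2/d}$. The natural conjecture is therefore $\mathcal R_n=O(n^{2-3/d})$. In the plane, a term of this order is predicted for the free energy in \cite{CFTW}.

The known results fall short of this. Equidistribution of the energy of minimizers was studied in \cite{RNS,PRN}. Armstrong and Serfaty \cite{AS} obtained a surface-order error for a constant density in a cube with Neumann conditions. For traps, a power saving in the plane at positive temperature is due to Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY}. The best general rates we know are those of Serfaty \cite{Ser}, proved for the free energy over a wide range of temperatures, with $V\in C^5$ and $\partial\Sigma\in C^1$. At fixed microscopic temperature her error, relative to $n^{2-2/d}$, is $n^{-2/(d(d+2))}\log n$. A version localized in the bulk reaches $n^{-1/(2d)}$ up to logarithms. She notes that these rates are probably not optimal. Estimates for the related problem in which the one-particle density is prescribed are given in \cite{LLS}.

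The value of $\alpha_d$ is known in three dimensions. The $E_8$ and Leech lattices are minimizers for $d=8$ and $d=24$, by the work of Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} combined with that of Petrache and Serfaty \cite{PS}. The triangular lattice is a minimizer for $d=2$, by a recent computer-assisted proof of OpenAI \cite{OAI}.

\medskip

In this paper we prove the surface-order bound in these three dimensions, and in all dimensions when the density is constant. In the remaining cases we raise the relative rate to $n^{-4/(5d)}$. For instance, the planar remainder is $O(\sqrt n)$, where the rate of \cite{Ser} corresponds to $n^{3/4}\log n$. For $d=3$ it is $O(n)$ in a harmonic trap and $O(n^{16/15})$ in a general smooth trap, against $n^{6/5}\log n$.

A variable density is difficult even when the optimal crystal is known. Blow up the droplet to size $L=n^{1/d}$. To carry a ground state of density $1$ to density $\mu_0$ without straining it, one needs a conformal map with prescribed Jacobian. No such map exists unless the metric $\mu_0^{2/d}dx^2$ is flat. On a cube of side $\ell$, curvature forces a strain of order $(\ell/L)^2$, and cutting space into such cubes costs $1/\ell$ per unit volume. We show that strain only costs its square, so the best choice is $\ell=L^{4/5}$. In a crystal one can do better, because a cut between two nearly aligned grains can be replaced by a sparse wall of dislocations. With walls at all scales, the total cost drops to that of a single surface.

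\section{Statement of main results}

We assume that there is a constant $A$ such that
\begin{equation}\label{ass1}
\big|\{x:\dist(x,\partial\Sigma)\le t\}\big|\le At\qquad\text{for }0<t\le1,
\end{equation}
and that
\begin{equation}\label{ass2}
\mu_0=m_0\one_\Sigma,\quad\text{where }m_0\in C^1(\R^d)\text{ is positive and constant outside a ball.}
\end{equation}
The hypotheses of \cite{RS} imply these. The droplet may be disconnected and may have cusps.

\begin{remark}\label{remV}
If $V\in C^3$ and $\Delta V>0$, both assumptions hold automatically. Indeed, $\mu_0$ is then $\Delta V/(2c_d)$ times the indicator of the coincidence set of an obstacle problem, and $\partial\Sigma$ lies in the free boundary. Caffarelli \cite{Caf} showed that the $t$-neighborhood of this free boundary has volume $O(t)$. If $V\in C^{k+2}$, one can take $m_0\in C^k$.
\end{remark}

\subsection{Main results}

\begin{theo}[\textbf{Remainder of surface order}]\label{th1}\mbox{}\\
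Assume \eqref{ass1}, \eqref{ass2} and one of the following:
\begin{enumerate}
\item $d\ge2$ is arbitrary and $m_0$ is constant;
\item $d\in\{2,8,24\}$ and $m_0\in C^3$.
\end{enumerate}
Then there is a constant $C$ such that, for all $n$,
\[
|\mathcal R_n|\le C\,n^{2-3/d}.
\]
\end{theo}

The first case contains the harmonic traps. The second contains every $V\in C^5$ with $\Delta V>0$. The planar case uses the functions constructed in \cite{OAI}, and nothing else in the paper depends on that work.

\begin{theo}[\textbf{Variable density in arbitrary dimension}]\label{th2}\mbox{}\\
Let $d\ge2$ and assume \eqref{ass1}, \eqref{ass2}. Let $s=1$, or let $1<s\le2$ and $m_0\in C^{1,s-1}$. Then for $n\ge2$,
\[
|\mathcal R_n|\le C\,n^{2-\frac2d-\frac{2s}{(2s+1)d}}\,(\log n)^{\one_{d=2}}.
\]
\end{theo}

The relative error is thus $L^{-2/3}$ under the hypotheses of \cite{RS}, and $L^{-4/5}$ when $m_0\in C^{1,1}$, up to a logarithm in the plane.

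\begin{theo}[\textbf{Optimality of the surface order}]\label{th3}\mbox{}\\
Let $d\ge2$ and let $\epsilon_n>0$ tend to $0$. There is a trap $V$ satisfying \eqref{ass1} and \eqref{ass2}, with $m_0\equiv1$, such that
\[
\limsup_{n\to\infty}\frac{|\mathcal R_n|}{\epsilon_n\,n^{2-3/d}}=+\infty .
\]
\end{theo}

The droplet in Theorem \ref{th3} may have infinitely many components, and we do not determine the exact size of $\mathcal R_n$ for a given smooth droplet. We also do not prove the surface-order bound for a variable density when $d\notin\{2,8,24\}$. However, Proposition \ref{proup} gives its upper half whenever a lattice with irreducible symmetry group minimizes $\mathcal W$, as the BCC lattice is expected to do for $d=3$.

\subsection{Method and organization of the paper}

\begin{itemize}
\item In Section \ref{sec3} we smear the charges, as in \cite{RS}, and bound the field of a minimizer pointwise. The separation argument is Lieb's (see \cite{RS,RNS}). For related uses of one-point minimality see \cite{AOC,Lew}.
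\item Section \ref{sec4} contains a screening lemma in the tradition of \cite{ACO,SS,RS}, and computes the effect of a change of variables on the energy density. Transport was used for Coulomb gases in \cite{LS,Ser}. The gain here comes from isolating the traceless part of the strain.
\item Section \ref{sec5} proves Theorem \ref{th2} and the first case of Theorem \ref{th1} for $d\ge3$. The term linear in the strain is removed from the upper bound by averaging over rigid motions, a device familiar from \cite{LN,GS}. It is removed from the lower bound by estimating the stress at every scale. That curvature forces a strain of quadratic size is well known in non-Euclidean elasticity \cite{MS}.
\item Section \ref{sec6} proves the lower bound in dimensions $2$, $8$ and $24$. It combines the linear programming bounds of \cite{CK} with a sliding localization as in \cite{CLY}. The kernel it needs is built in Appendix \ref{app}, by superposing Gaussians as in \cite{PS}.
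\item Section \ref{sec7} proves the matching upper bound. Dislocation walls go back to Read and Shockley \cite{ReS}; see \cite{LL,FGS} for rigorous planar constructions. Ours must preserve volume exactly and work in any dimension. Their hierarchy follows the idea of Alberti's Lusin theorem for gradients \cite{Alb}.
\item Section \ref{sec8} proves Theorem \ref{th3}.
\end{itemize}

Constants $C,c>0$ never depend on $n$, which we may assume large. We write $Z_t$ for the closed $t$-neighborhood of a set $Z$, and use freely that $|Z_{at}|\le Ca^d|Z_t|$ for $a\ge1$. The Fourier transform has kernel $e^{-2\pi ix\cdot\xi}$.

\section{Splitting formula and control on minimizers}\label{sec3}

\subsection{Reduction to a jellium}

Set
\begin{equation}\label{blow}
g=w/c_d,\qquad L=n^{1/d},\qquad\Omega=L\Sigma,\qquad m=m_0(\cdot/L),\qquad\mu=m\one_\Omega,
\end{equation}
and fix $\um\le1\le\om$ with $0<\um\le m\le\om$. By \eqref{ass1},
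\begin{equation}\label{mink}
|(\partial\Omega)_t|\le CL^{d-1}t\qquad\text{for }0<t\le CL.
\end{equation}

Let $\mu\ge0$ be any bounded, compactly supported density of integer mass. For a set $X$ of $\int\mu$ points, put $\nu=\sum_{p\in X}\delta_p$ and
\[
F(X,\mu)=\iint_{x\ne y}g(x-y)\,d(\nu-\mu)(x)\,d(\nu-\mu)(y),\qquad F(\mu)=\inf_XF(X,\mu).
\]
We write $h=g*(\nu-\mu)$ and $h_p=h-g(\cdot-p)$. For $\alpha\in\R$ let
\[
e_\alpha(t)=\alpha\,t^{2-2/d}-\frac{\one_{d=2}}{4\pi}\,t\log t .
\]

\begin{lem}[\textbf{Exact splitting}]\label{lemsplit}\mbox{}\\
The infimum $F(\mu)$ is attained by a set contained in $\supp\mu$. For $\mu$ as in \eqref{blow},
\begin{equation}\label{remainder}
\mathcal R_n=c_d\,n^{1-2/d}\Big(F(\mu)-\int e_\alpha(\mu)\Big),\qquad\alpha=\alpha_d/c_d^2 .
\end{equation}
\end{lem}

\begin{proof}
When the other points are frozen, $F(X,\mu)$ equals $2h_p(p)$ plus a constant. The function $h_p$ is lower semicontinuous, superharmonic off $\supp\mu$, and equivalent to $-g$ at infinity. It therefore attains its infimum, and by the minimum principle it attains it on $\supp\mu$. Moving the points one at a time, we may restrict them to this compact set, where a minimizer exists.

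Expanding $H_n$ around $n\mu_0$ and rescaling, as in \cite[Section 3]{RS}, gives
\[
H_n=n^2\mathcal E[\mu_0]-\one_{d=2}\frac n2\log n+c_dn^{1-2/d}F(\{Lx_i\},\mu)+2n\sum_i\zeta(x_i).
\]
Here $\zeta=w*\mu_0+V/2-\text{const}$ is nonnegative and vanishes on $\Sigma$. Minimizing gives \eqref{remainder}.
\end{proof}

From now on minimizers are taken inside $\supp\mu$. They satisfy
\begin{equation}\label{onepoint}
h_p(y)\ge h_p(p)\qquad\text{for all }p\in X,\ y\in\R^d .
\end{equation}

\begin{lem}[\textbf{Separation of points}]\label{lemsep}\mbox{}\\
If $\mu\le\om$, the points of a minimizer are at mutual distances at least $r_0=r_0(d,\om)>0$.
\end{lem}

\begin{proof}
Let $p\ne q$ with $|p-q|<1$, and let $B=B(q,1)$. The function $h_p-g(\cdot-q)+g*(\mu\one_B)$ is superharmonic in $B$. Its value at some $y\in\partial B$ is thus at most its value at $p$. By \eqref{onepoint}, $0\le h_p(y)-h_p(p)\le C-g(p-q)$.
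\end{proof}

\subsection{Smeared charges}

Decrease $r_0$ so that $r_0^{-d}\ge2^{d+3}\om$. When a lattice is in use, we also take $r_0$ below its minimal distance. Fix $r>0$ with $8\sqrt d\,r\,\um^{-1/d}\le r_0$, and a radial probability density $\rho\in C_c^\infty(B(0,r))$. Each charge is smeared at a scale proportional to the local spacing:
\[
\rho_p(x)=m(p)\,\rho\big(m(p)^{1/d}(x-p)\big),\qquad r_p=r\,m(p)^{-1/d},\qquad f_p=g(\cdot-p)-g*\rho_p .
\]
By Newton's theorem, $f_p$ is supported in $B(p,r_p)$. A set is \emph{separated} if the balls $B(p,r_p)$ are disjoint, and \emph{well separated} if the balls $B(p,2r_p)$ are. Minimizers are well separated. The \emph{field of $X$} is $\nabla\tilde h$, where $\tilde h=g*(\sum_p\rho_p-\mu)$. It solves
\begin{equation}\label{div}
-\dv\bE=\sum_{p\in X}\rho_p-\mu .
\end{equation}

\begin{lem}[\textbf{Pointwise bound on the field}]\label{lembound}\mbox{}\\
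There are constants $K_0,M_0$, depending only on $d,\um,\om,\rho$, with the following property. If $\mu\le\om$ and $X$ is a minimizer, then $|\nabla\tilde h(x)|\le M_0$ at every $x$ such that $\mu\ge\um$ on $B(x,K_0)$.
\end{lem}

\begin{proof}
\emph{Step 1: near a point.} Let $p\in X$, $K\ge1$ and $B=B(p,4K)$. Write $h_p=\psi+\phi$, where $\psi=g*((\nu-\delta_p-\mu)\one_B)$ and $\phi$ is harmonic in $B$. By Lemma \ref{lemsep}, $|\psi(p)|+\|\psi\|_{L^1(B)}\le C_K$. By \eqref{onepoint}, $\phi-\phi(p)\ge\psi(p)-\psi$. Since $\phi-\phi(p)$ has mean zero on $B$, its $L^1(B)$ norm is at most $C_K$. Interior estimates for harmonic functions give
\begin{equation}\label{nearp}
|\tilde h-h_p(p)|+|\nabla\tilde h|\le C_K\qquad\text{on }B(p,2K).
\end{equation}

\emph{Step 2: there are no large holes.} Suppose that $B(x,K+1)$ contains no point of $X$ and that $\mu\ge\um$ there. It suffices to bound $K>1$. For $p\in X$ and $y\in\overline B(p,r_p)$, \eqref{nearp} and \eqref{onepoint} give
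\[
\tilde h(y)\le h_p(p)+C\le h_p(x)+C\le h(x)-g(x-y)+C' .
\]
So $v=\tilde h+g(\cdot-x)$ is at most $h(x)+C'$ on these balls. Outside them and outside $\overline B(x,1)$, $v$ is subharmonic, and it is equivalent to $g$ at infinity. Its maximum over the closure of this connected exterior region is therefore attained on the boundary.

Let $M(t)$ be the maximum of $h$ on $\partial B(x,t)$. Since $h(x)\le M(1)$, we obtain $M(K)+g(K)\le M(1)+C$. On the other hand, $h-\um|\cdot-x|^2/(2d)$ is subharmonic in $B(x,K+1)$, so $M(K)\ge M(1)+\um(K^2-1)/(2d)$. These two inequalities bound $K$.
\end{proof}

Put $c_\rho=\int\rho\,(g*\rho)+2\int(g-g*\rho)$.

\begin{lem}[\textbf{The energy in terms of the field}]\label{lemfield}\mbox{}\\
Let $X$ be a separated set of $\int\mu$ points and let $\bE\in L^2(\R^d)$ solve \eqref{div}. Then
\begin{equation}\label{thomson}
F(X,\mu)\le\int|\bE|^2-\sum_{p\in X}\Big(\int\rho_p\,(g*\rho_p)+2\int f_p\,\mu\Big),
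\end{equation}
with equality if $\bE=\nabla\tilde h$. Suppose further that $\mu$ is as in \eqref{blow} and $X\subset\Omega_C$, and let $\mathrm{Err}=L^{d-1}+L^{-1}\int|\bE|^2$. Then for each smooth $\varphi:(0,\infty)\to\R$,
\begin{equation}\label{linstat}
\sum_{p\in X}\varphi(m(p))=\int\varphi(m)\,\mu+O(\mathrm{Err}),
\end{equation}
and the right-hand side of \eqref{thomson} equals $\int|\bE|^2+\int e_{-c_\rho}(\mu)+O(\mathrm{Err})$.
\end{lem}

\begin{proof}
The equality follows by expanding $\int|\nabla\tilde h|^2$ and using Newton's theorem. Any other $\bE$ differs from $\nabla\tilde h$ by a divergence-free $L^2$ field, which is orthogonal to $\nabla\tilde h$. This gives the inequality.

The function $\varphi(m)$ is $C/L$-Lipschitz and constant outside a ball of radius $CL$. Testing \eqref{div} against it, minus that constant, gives \eqref{linstat}.

By scaling, the term of index $p$ in \eqref{thomson} is $c_\rho m(p)^{1-2/d}+\frac{\one_{d=2}}{4\pi}\log m(p)$, up to an error. This error is $O(1/L)$ if $B(p,1)\subset\Omega$. It is $O(1)$ for the other points, of which there are $O(L^{d-1})$ by \eqref{mink}. Now apply \eqref{linstat}.
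\end{proof}

Thus, up to errors of order at least $L^{d-1}$, comparing $F(\mu)$ with $\int e_{\gamma-c_\rho}(\mu)$ amounts to comparing $\int|\bE|^2$ with $\gamma\int\mu^{2-2/d}$. An upper bound needs one admissible pair $(X,\bE)$. A lower bound concerns the field of a minimizer.

\section{Screening and deformation}\label{sec4}

We use the following elementary fact, proved by integrating in one coordinate after another.
\begin{itemize}
\item[(D)] If $f$ is bounded, supported in a cube of side $\ell$, and has mean zero, then $f=\dv\bG$ in $\R^d$ for a field $\bG$ supported in that cube, with $|\bG|\le C\ell\|f\|_\infty$.
\end{itemize}

\subsection{Screening}

\begin{lem}[\textbf{Completing a configuration}]\label{lemscreen}\mbox{}\\
For each $M$ there is a constant $C_1$ with the following property. Let $\Omega$ be any compact set, let $\um\le m\le\om$, and let $\mu=m\one_\Omega$ have integer mass. Let $Z$ be compact with diameter at most $\ell$, where $\ell\ge2$. Let $X\subset\Omega$ be separated, and let $\bE\in L^2(Z^c)$ solve \eqref{div} off $Z$ and be $O(|x|^{-d})$ at infinity. Assume that
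\[
\partial\Omega\cap Z_{C_1\ell}\subset Z,\qquad|\bE|\le M\one_\Omega\ \text{ on }Z_{C_1\ell}\setminus Z .
\]
Then there are a separated set $X'\subset\Omega_{C_1}$ of $\int\mu$ points and a solution $\bE_0+\bG$ of \eqref{div} for $X'$ in all of $\R^d$, such that:
\begin{enumerate}
\item outside $Z_{C_1}$ we have $X'=X$ and $\bE_0=\bE$, and on $Z_{C_1}$ we have $|\bE_0|\le C$;
\item $\bG$ is supported in $Z_{C_1\ell}$, $|\bG|\le C$, $\|\dv\bG\|_{L^1}\le C|Z_1|$, and
\begin{equation}\label{Gbound}
\|\bG\|_{L^q}\le C\sum_{t=2^i\in[1,\ell]}t^{1-d}|Z_t|^{1/q},\qquad q=1,2 .
\end{equation}
\end{enumerate}
In particular, if $|Z_t|\le Pt$ for $1\le t\le\ell$, then
\begin{equation}\label{screen}
\int|\bE_0+\bG|^2\le\int_{Z^c}|\bE|^2+CP\,(\log\ell)^{\one_{d=2}} .
\end{equation}
The constants depend only on $d,\um,\om,\rho$ and $M$.
\end{lem}

\begin{proof}
\emph{Step 1: cutting off.} Tile space by cells of side $K$, a large constant. Let $Q_1,Q_2,\dots$ be the cells within distance $K\sqrt d+4$ of $Z$, and let $B$ be their union. Set $\chi=\min(1,\dist(\cdot,B))$ and $X_0=\{p\in X:\dist(p,B)>2\}$. Then
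\[
-\dv(\chi\bE)=\sum_{p\in X_0}\rho_p-\mu+\sigma,\qquad\sigma=\chi\sum_{p\in X\setminus X_0}\rho_p+(1-\chi)\mu-\nabla\chi\cdot\bE .
\]
The function $\sigma$ is bounded independently of $K$, equals $\mu$ on $B$, and is supported in $B_3$. By the decay of $\bE$, its integral is the integer $\int\mu-\#X_0$.

Assign each point of $B_3$ to a nearest cell $Q_a$. This splits $\sigma$ as $\sum_a\sigma_a$; let $q_a=\int\sigma_a$. If $Q_a$ meets $\partial\Omega$, its $3$-neighborhood lies in $B$, so $q_a=\int_{Q_a}\mu$. If $Q_a$ lies outside $\Omega$, then $\sigma_a=0$. If $Q_a\subset\Omega$, then $q_a=\int_{Q_a}m+O(K^{d-1})$. For $K$ large we thus have $0\le q_a\le2\om K^d$ in all cases.

\emph{Step 2: rounding.} Enclose $B$ in a cube $Q_*$ of side at most $C\ell$ whose dyadic subdivision reaches the cells. Number the $Q_a$ so that those lying in any one dyadic cube are consecutive. Put
\[
n_a=\lfloor q_1+\dots+q_a\rfloor-\lfloor q_1+\dots+q_{a-1}\rfloor\ge0 .
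\]
For a dyadic cube $Q$ let $t_Q=\sum_{Q_a\subset Q}(n_a-q_a)$. Then $|t_Q|\le1$ and $t_{Q_*}=0$.

Place $n_a$ points at mutual distances at least $r_0$ in the middle half of $Q_a$, which our choice of $r_0$ allows. With $X_0$ they form $X'$. Let $u_Q=\one_Q/|Q|$. The smeared new charges of $Q_a$, minus $\sigma_a+t_{Q_a}u_{Q_a}$, form a bounded function of mean zero in a cube of side $3K$. Adding to $\chi\bE$ the corresponding fields given by (D), we obtain $\bE_0$ with
\[
-\dv\bE_0=\sum_{p\in X'}\rho_p-\mu-\sum_at_{Q_a}u_{Q_a}.
\]

\emph{Step 3: the leftover charges.} We have the telescoping identity
\[
\sum_at_{Q_a}u_{Q_a}=\sum_Q\Big(\sum_{Q'\text{ child of }Q}t_{Q'}u_{Q'}-t_Qu_Q\Big),
\]
where $Q$ runs over the dyadic cubes that strictly contain some $Q_a$. If $Q$ has side $t$, it lies in $Z_{Ct}$, and its term has mean zero and size at most $Ct^{-d}$. By (D) this term is $-\dv\bG_Q$, with $|\bG_Q|\le Ct^{1-d}\one_Q$. The field $\bG=\sum_Q\bG_Q$ has the stated properties.

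Finally, $\bE_0$ and $\bG$ are bounded on the support of $\bG$, so \eqref{screen} follows from \eqref{Gbound} with $q=1$.
\end{proof}

\subsection{Deformation}

\begin{defi}[\textbf{States}]\mbox{}\\
A \emph{state} for $m$ on an open set $U$ is a separated set $X$ together with a bounded field $\bE$ such that $-\dv\bE=\sum_p\rho_p-m$ in $U$. Its normalized energy density and its stress are
\[
\se=m^{2/d-2}|\bE|^2,\qquad T=2m^{2/d-2}\,\bE\otimes(\bE-\Pi),\qquad\text{where }\Pi(x)=\sum_p\rho_p(x)(x-p).
\]
\end{defi}

All our states will be bounded independently of $n$, and constants may depend on that bound.

For a map $\Phi$ with positive Jacobian, write the polar decomposition as
\[
\nabla\Phi=(\det\nabla\Phi)^{1/d}\,\Rot\,e^{\ep},
\]
where $\Rot$ is a rotation and $\ep$ is symmetric and traceless. We call $\ep$ the \emph{strain}. Let $\kappa(x)$ be the oscillation of $\nabla\Phi$ on $B(x,1)$.

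\begin{lem}[\textbf{Transport of a state}]\label{lemdef}\mbox{}\\
There is $\delta_0>0$ with the following property. Let $m,m'$ take values in $[\um,\om]$. Let $\Phi$ be a $C^1$ diffeomorphism on the $2$-neighborhood of $U$, with $m'(\Phi)\det\nabla\Phi=m$ and $|\ep|+\kappa\le\delta_0$. Then a well separated state $(X,\bE)$ for $m$ on that neighborhood yields a state $(\Phi(X),\bE')$ for $m'$ on $\Phi(U)$ such that, pointwise on $U$,
\begin{align}
\bE'\circ\Phi&=(\det\nabla\Phi)^{-1}\nabla\Phi\,\bE+O(|\ep|+\kappa),\label{piola}\\
\se'\circ\Phi&=\se+T:\ep+O(|\ep|^2+\kappa).\label{expand}
\end{align}
\end{lem}

\begin{proof}
Near $p$ the map $\Phi$ is close to a similarity of ratio $(m(p)/m'(\Phi(p)))^{1/d}$. So the image of $B(p,2r_p)$ contains the support of the smeared charge $\rho'_{\Phi(p)}$, and $\Phi(X)$ is separated. Since $\rho$ is radial and $\ep$ is traceless,
\begin{align*}
\rho'_{\Phi(p)}(\Phi(x))\det\nabla\Phi(x)&=\rho_p\big(p+e^{\ep(p)}(x-p)\big)+O(\kappa)\\
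&=\rho_p(x)+\dv\big(\rho_p(x)\,\ep(p)(x-p)\big)+\vartheta_p(x).
\end{align*}
Here $\vartheta_p=O(|\ep|^2+\kappa)$ has mean zero and is supported in $B(p,2r_p)$. Write $\vartheta_p=\dv\bG_p$ by (D), and set
\[
\bE_1=\bE-\sum_p\big(\rho_p\,\ep(p)(x-p)+\bG_p\big)=\bE-\ep\,\Pi+O(|\ep|^2+\kappa).
\]
Define $\bE'\circ\Phi=(\det\nabla\Phi)^{-1}\nabla\Phi\,\bE_1$. Changing variables in the weak form of the equation shows that $\bE'$ is a state for $m'$. Moreover $\se'\circ\Phi=m^{2/d-2}|e^\ep\bE_1|^2$, and expanding the square gives \eqref{expand}.
\end{proof}

The construction is local: it is the Piola transform plus one correction attached to each point.

\section{Lower and upper bounds in arbitrary dimension}\label{sec5}

In this section $s$ is as in Theorem \ref{th2}, and
\[
R=L^{2s/(2s+1)},\qquad\lambda=(\log L)^{\one_{d=2}} .
\]

\subsection{Unit density}

Let $B^N$ be the centered ball of volume $N\in\mathbb N$. Take a minimizer for $\mu=\one_{B^N}$, with $m\equiv1$, and let $\bE^N$ be its field. By Lemma \ref{lembound}, the mean of $|\bE^N|^2$ over $\frac12B^N$ is bounded. We fix a subsequence along which it converges, and call the limit $\gamma$.

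Now move the origin to a uniformly chosen point of $\frac12B^N$, and apply an independent uniformly chosen rotation. We call the result the \emph{reference state}. On any fixed bounded set it is well separated and bounded by $M_0$ once $N$ is large. Uniformly on that set,
\begin{equation}\label{ref}
\mathbb E\,\se(x)\to\gamma,\qquad\mathbb E\,T(x):S\to0\quad\text{for every traceless symmetric }S .
\end{equation}
Indeed, given the rotation, $x$ corresponds to an asymptotically uniform point of $\frac12B^N$. Averaging a matrix over rotations gives a multiple of the identity.

\begin{pro}[\textbf{Lower bound at unit density}]\label{proflat}\mbox{}\\
Let $U$ be open with diameter at most $\ell$, where $\ell\ge2$. Suppose $|(\partial U)_t|\le Pt$ for $1\le t\le\ell$. Every state for $m\equiv1$ on $U$ satisfies
\[
\int_U(|\bE|^2-\gamma)\ge-CP\,(\log\ell)^{\one_{d=2}} .
\]
\end{pro}

\begin{proof}
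Use the given state inside $U$ and the reference state outside. Discard the points within distance $1/2$ of $\partial U$, and apply Lemma \ref{lemscreen} with $Z=(\partial U)_1$. For $N$ large this produces a competitor that differs from the minimizer only deep inside the ball. The sum in \eqref{thomson} is then the same for both. Minimality and \eqref{screen} give
\[
\int_U|\bE_{\mathrm{ref}}|^2\le\int_U|\bE|^2+CP(\log\ell)^{\one_{d=2}} .
\]
Take expectations and let $N\to\infty$.
\end{proof}

\subsection{Flattening the density}

\begin{lem}[\textbf{Nearly conformal maps}]\label{lemflat}\mbox{}\\
Let $Q$ be a cube of side $\ell\in[1,R]$ and fix $C'\ge1$. For $n$ large there is a uniformly bi-Lipschitz diffeomorphism $\Phi$ on $Q_{C'\ell}$ with $\det\nabla\Phi=m$ and $|\ep|+\kappa=o(1)$ as $n\to\infty$. It satisfies $\kappa\le C/\ell$, and $\tilde\ep=\Rot\,\ep\,\Rot^T$ satisfies
\[
|\tilde\ep|\le C\ell^{-1/2},\qquad|\tilde\ep(x)-\tilde\ep(y)|\le C\ell^{-1/2}\big(|x-y|/\ell\big)^{3/4}.
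\]
\end{lem}

\begin{proof}
Let $\delta=(\ell/L)^s$. The choice of $R$ gives $\delta\le\ell^{-1/2}$ and $\delta=o(1)$. Take the center of $Q$ as origin, and let $b=\nabla\log m(0)/d=O(1/L)$. On a ball of radius $C\ell$ define
\[
\Phi_1(x)=m(0)^{1/d}\Big(x+(b\cdot x)x-\tfrac12|x|^2b\Big).
\]
Then $\nabla\Phi_1=m(0)^{1/d}\big((1+b\cdot x)I+x\otimes b-b\otimes x\big)$. The last two terms form an antisymmetric matrix, so the strain of $\Phi_1$ is $O(\ell^2/L^2)$ and has gradient $O(\ell/L^2)$. The quotient $J=m/\det\nabla\Phi_1$ satisfies $J(0)=1$ and $|\nabla J|\le C\delta/\ell$.

On a ball of radius $C\ell$ containing $\Phi_1(Q_{C'\ell+1})$, solve
\[
\det(I+\nabla^2v)=J\circ\Phi_1^{-1},\qquad v=0\text{ on the boundary}.
\]
After rescaling to the unit ball, the right-hand side is $1+O(\delta)$ in $C^{0,3/4}$. The linearization at $v=0$ is the Laplacian. The Schauder estimates and the inverse function theorem thus give a solution with $\nabla^2v=O(\delta)$ in the rescaled $C^{0,3/4}$ norm.

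Put $\Phi=(\mathrm{id}+\nabla v)\circ\Phi_1$. In the same norm $\Rot$ is bounded and $\ep$ is $O(\delta)$. Finally $\kappa\le C(L^{-1}+\delta\ell^{-3/4})$.
\end{proof}

\subsection{Lower bound to the ground state energy}

Let $\bE$ be the field of a minimizer for $\mu$ as in \eqref{blow}. By Lemma \ref{lembound} it defines a bounded, well separated state on a neighborhood of
\[
\Omega^\circ=\{x\in\Omega:\dist(x,\partial\Omega)>K_0+3\}.
\]

\begin{lem}[\textbf{Lower bound in a cube}]\label{lemcube}\mbox{}\\
If $Q\subset\Omega^\circ$ is a cube of side $\ell\in[1,R]$, then
\[
\int_Q\big(|\bE|^2-\gamma m^{2-2/d}\big)\ge-C\lambda\,\ell^{d-1}.
\]
\end{lem}

\begin{proof}
Let $\Phi$ be given by Lemma \ref{lemflat}, and put $\tilde T=\Rot\,T\,\Rot^T$. Let $\mathcal D_j$ be the family of dyadic subcubes of $Q$ of side $2^{-j}\ell$, for $0\le j\le j_1=\lfloor\log_2\ell\rfloor$.

\emph{Step 1: the stress at each scale.} Let $Q'\in\mathcal D_j$ and let $S$ be a small traceless symmetric matrix. The map $e^S\Phi$ has Jacobian $m$ and strain $\Rot^T(\tilde\ep+S)\Rot+O(|\ep|^2+|S|^2)$. Transport the state by this map, and apply Proposition \ref{proflat} to the image of $Q'$. By \eqref{expand},
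\[
\int_{Q'}\big(\se-\gamma+\tilde T:(\tilde\ep+S)\big)\,m\ge-C_2|Q'|\big(\lambda2^j/\ell+|S|^2\big).
\]
After enlarging $C_2$ this holds for all traceless symmetric $S$, because $\se$ and $\tilde T$ are bounded. Define
\[
a(Q')=\int_{Q'}\big(\se-\gamma+\tilde T:\tilde\ep\big)\,m+C_2\lambda|Q'|2^j/\ell,
\]
and let $\tau(Q')$ be the traceless symmetric part of $\int_{Q'}\tilde Tm$. Optimizing over $S$ gives $a(Q')\ge0$ and $|\tau(Q')|^2\le C|Q'|\,a(Q')$. Since $\sum_{\mathcal D_j}a(Q')\le a(Q)+C_2\lambda2^j\ell^{d-1}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{stress}
\sum_{Q'\in\mathcal D_j}|\tau(Q')|\le C\ell^{d/2}\,2^{j/2}\big(a(Q)+\lambda\ell^{d-1}\big)^{1/2}.
\end{equation}

\emph{Step 2: removing the linear term.} Taking successive dyadic averages, write $\tilde\ep=\sum_{j=0}^{j_1}\ep_j+O(1/\ell)$. Here $\ep_j$ is traceless, symmetric and constant on each cube of $\mathcal D_j$, and $|\ep_j|\le C\ell^{-1/2}2^{-3j/4}$. Since $\sum_j2^{-j/4}<\infty$, \eqref{stress} gives
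\[
\Big|\int_Q(\tilde T:\tilde\ep)\,m\Big|\le C\ell^{(d-1)/2}\big(a(Q)+\lambda\ell^{d-1}\big)^{1/2}\le a(Q)+C\lambda\ell^{d-1}.
\]
By the definition of $a(Q)$, this implies
\begin{equation}\label{unweighted}
\int_Q(\se-\gamma)\,m\ge-C\lambda\ell^{d-1}.
\end{equation}

\emph{Step 3: the weight.} The integrand in the lemma is $\phi\,(\se-\gamma)\,m$, where $\phi=m^{1-2/d}$. Taking successive dyadic minima, write $\phi=\min_Q\phi+\sum_{j=1}^{j_1}\phi_j+O(1/L)$. Here $\phi_j$ is constant on each cube of $\mathcal D_j$, and $0\le\phi_j\le C2^{-j}\ell/L$. Inequality \eqref{unweighted} applies to each of these cubes. It gives the lower bound $-C\lambda(\ell^{d-1}+(1+j_1)\ell^d/L)$, and $(1+j_1)\ell\le CL$.
\end{proof}

Consider the maximal cubes among the standard dyadic cubes that lie in $\Omega^\circ$ and have side in $[1,R]$. Those of side $\ell\le R/2$ lie within $C\ell$ of $\partial\Omega$, so by \eqref{mink} there are at most $C(L/\ell)^{d-1}$ of them. The sum of $\ell^{d-1}$ over all maximal cubes is thus at most $C(L^d/R+L^{d-1}\log L)\le CL^d/R$. The part of $\Omega$ they miss has volume $O(L^{d-1})$, and there we use $|\bE|^2\ge0$. Hence
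\begin{equation}\label{lower}
\int|\bE|^2\ge\gamma\int\mu^{2-2/d}-C\lambda L^d/R .
\end{equation}

If $m$ is constant, we instead dilate to unit density and apply Proposition \ref{proflat} once, to the image of $\Omega^\circ$. By \eqref{mink}, this gives \eqref{lower} with $R$ replaced by $L$.

\subsection{Upper bound and conclusion}

Tile space by cubes of side $R$. On each cube meeting $\Omega$, transport the reference state by the inverse of the map of Lemma \ref{lemflat}. The strain is deterministic. So by \eqref{expand} and \eqref{ref}, the resulting state satisfies
\[
\mathbb E\,\se\le\gamma+C/R+o(1)\qquad\text{as }N\to\infty .
\]

Let $Z$ be the $1$-neighborhood of the union of $\partial\Omega$ and the faces of these cubes. Then $|Z_t|\le CtL^d/R$ for $1\le t\le CL$. Keep only the points of $\Omega$ at distance more than $1/2$ from that union, and set the field to zero outside $\Omega$. Apply Lemma \ref{lemscreen}. For $N$ large, some realization gives an admissible pair with
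\begin{equation}\label{upper}
\int|\bE|^2\le\gamma\int\mu^{2-2/d}+C\lambda L^d/R .
\end{equation}
If $m$ is constant, one dilated copy of the reference state suffices. Then $Z=(\partial\Omega)_1$, and \eqref{upper} holds with $R$ replaced by $L$.

\begin{proof}[Proof of Theorem \ref{th2}, and of case 1 of Theorem \ref{th1} for $d\ge3$]
By \eqref{lower}, \eqref{upper} and Lemma \ref{lemfield},
\[
F(\mu)=\int e_{\gamma-c_\rho}(\mu)+O(\lambda L^d/R),
\]
with $R$ replaced by $L$ when $m$ is constant. Apply this, with the same $\rho$ and $\gamma$, to the harmonic trap whose equilibrium measure is $\one_{B^1}$. Comparison with \cite[Theorem 2]{RS} identifies the constant:
\begin{equation}\label{ident}
\gamma-c_\rho=\lim_{N\to\infty}F(\one_{B^N})/N=\alpha_d/c_d^2=\alpha .
\end{equation}
The conclusion follows from \eqref{remainder}.
\end{proof}

\section{Lower bound in dimensions 2, 8 and 24}\label{sec6}

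For a lattice $\Lambda$ of covolume one, let $g_\Lambda$ be the periodic mean-zero solution of $-\Delta g_\Lambda=\sum_{v\in\Lambda}\delta_v-1$. Set
\[
\alpha_\Lambda=\lim_{x\to0}\,(g_\Lambda-g)(x).
\]
In this section $\Lambda$ is the triangular, $E_8$ or Leech lattice. We write $\hat g(\xi)=(2\pi|\xi|)^{-2}$ and
\[
G_a(x)=e^{-\pi a|x|^2},\qquad g_1=\frac1{4\pi}\int_1^\infty G_a\,a^{d/2-2}\,da,\qquad\text{so that }\hat g_1=\hat g\,(1-G_1).
\]
The next lemma is proved in Appendix \ref{app}.

\begin{lem}[\textbf{A sharp short-range kernel}]\label{lemk}\mbox{}\\
Let $d\in\{2,8,24\}$. There is a radial function $k$ such that $k-g_1$ is a Schwartz function and
\[
k\ge0,\qquad\hat k\le\hat g,\qquad k=0\text{ on }\Lambda\setminus\{0\},\qquad\hat k=\hat g\text{ on }\Lambda^*\setminus\{0\}.
\]
\end{lem}

Comparing Fourier coefficients shows that $g_\Lambda=\sum_{v\in\Lambda}k(\cdot+v)-\hat k(0)$. Hence
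\begin{equation}\label{alphak}
\alpha_\Lambda=-(g-k)(0)-\hat k(0).
\end{equation}

\begin{pro}[\textbf{Lower bound of surface order}]\label{prolow}\mbox{}\\
Let $d\in\{2,8,24\}$ and $m_0\in C^2$. Then $F(\mu)\ge\int e_{\alpha_\Lambda}(\mu)-CL^{d-1}$.
\end{pro}

\begin{proof}
Let $X$ be a minimizer and $\sigma=\nu-\mu$. By Lemma \ref{lemfield} and the bound $F(\mu)\le CL^d$ of Section \ref{sec5}, its field satisfies $\int|\bE|^2\le CL^d$. So \eqref{linstat} holds with error $O(L^{d-1})$.

\emph{Step 1: removing the long-range part.} For $t\in[\um,\om]$ let $k_t(x)=t^{1-2/d}k(t^{1/d}x)$. Then
\[
\hat k_t\le\hat g,\qquad\hat k_t(0)=t^{-2/d}\hat k(0),\qquad\tau(t):=(g-k_t)(0)=t^{1-2/d}\tau(1)+\frac{\one_{d=2}}{4\pi}\log t .
\]
Let $C_3$ bound all the $\hat k_t$. Let $0\le\psi\le1$ be a smooth radial cutoff, equal to $1$ near the origin and supported where $\hat g\ge C_3$. Define $k_*$ by $\hat k_*=(1-\psi)\hat g+C_3\psi$. Then $\hat k_t\le\hat k_*\le\hat g$, and $k_*-k_t$ is a Schwartz function.

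The smooth kernel $g-k_*$ has a nonnegative quadratic form on measures of total mass zero. Therefore
\[
F(\mu)\ge\iint_{x\ne y}k_*(x-y)\,d\sigma\,d\sigma-n\,(g-k_*)(0).
\]

\emph{Step 2: localization.} Fix an even $\chi\in C_c^\infty$ with $\chi\ge0$ and $\int\chi^2=1$. Put $\chi_z(x)=L^{-d/4}\chi((x-z)/\sqrt L)$. Then
\[
0\le1-\int\chi_z(x)\chi_z(y)\,dz\le C|x-y|^2/L .
\]
The points are separated, and $k_*$ is integrable and decays rapidly. Inserting the factor $\int\chi_z(x)\chi_z(y)\,dz$ in the double integral thus changes it by $O(n/L)=O(L^{d-1})$.

For each $z$, the kernel $k_*-k_{m(z)}$ is positive definite. Applying this to the measure $\chi_z\sigma$ and integrating in $z$, we find
\[
F(\mu)\ge\iint_{x\ne y}\mathcal K\,d\sigma\,d\sigma-\sum_{p\in X}\int\chi_z(p)^2\,\tau(m(z))\,dz-CL^{d-1},
\]
where
\[
\mathcal K(x,y)=\int\chi_z(x)\chi_z(y)\,k_{m(z)}(x-y)\,dz\ge0 .
\]

\emph{Step 3: evaluation.} Since $\chi$ is even and $|\nabla^jm|\le CL^{-j}$ for $j=1,2$, Taylor's formula gives
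\[
\int\chi_z(x)^2\varphi(m(z))\,dz=\varphi(m(x))+O(1/L)
\]
for smooth $\varphi$. Since $k$ is even and decays rapidly, it also gives
\[
\int\mathcal K(x,y)\,m(y)\,dy=\hat k(0)\,m(x)^{1-2/d}+O(1/L).
\]
Drop the nonnegative interaction between points. In the term pairing $\nu$ with $\mu$, use $\mu\le m$. In the term pairing $\mu$ with itself, use $\iint_{\Omega\times\Omega^c}\mathcal K\le CL^{d-1}$, which follows from \eqref{mink} and the decay of $k$. We obtain
\[
F(\mu)\ge\hat k(0)\int\mu^{2-2/d}-\sum_{p\in X}\Big(2\hat k(0)\,m(p)^{1-2/d}+\tau(m(p))\Big)-CL^{d-1}.
\]
By \eqref{linstat} and \eqref{alphak}, this is the claim.
\end{proof}

\section{Upper bound by dislocations}\label{sec7}

\begin{pro}[\textbf{Upper bound of surface order}]\label{proup}\mbox{}\\
Let $d\ge2$ and $m_0\in C^3$. Let $\Lambda$ be a lattice of covolume one whose symmetry group acts irreducibly on $\R^d$. Then
\[
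F(\mu)\le\int e_{\alpha_\Lambda}(\mu)+CL^{d-1}.
\]
\end{pro}

The triangular, $E_8$ and Leech lattices satisfy this hypothesis. In their dimensions, Propositions \ref{prolow} and \ref{proup} give $F(\mu)=\int e_{\alpha_\Lambda}(\mu)+O(L^{d-1})$, and \eqref{ident} forces $\alpha_\Lambda=\alpha$. This proves case 2 of Theorem \ref{th1}, which contains case 1 for $d=2$.

The trial configuration will be the preimage of a point under a map $u$ into $\R^d/\Lambda$ with Jacobian $m$. This map is defined off a small set, the cores of the dislocations. It is built from \emph{lattice shears}
\[
\sigma(y)=y+\psi(\theta\cdot y)\,b,\qquad b\in\Lambda,\quad|\theta|=1,\quad\theta\cdot b=0,
\]
which preserve volume.

\subsection{A wall of dislocations}

Modulo $\Lambda$, a lattice shear is a bounded displacement, because integers can be subtracted from $\psi$. This lets us switch it off across a thin layer.

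\begin{lem}[\textbf{Localizing a shear}]\label{lemslip}\mbox{}\\
Fix $b$ and $\theta$. There are $\omega_0,C>0$ with the following property. Let $D\ge2/\omega_0$, and let $\psi\in C^2(\R)$ satisfy $|\psi'|\le D^{-1}$ and $|\psi''|\le D^{-2}$. Then there is a set $J\subset\R$, with at most $C$ points in each interval of length $D$, for which the following holds. Given a compact set $U$, put
\[
\omega(y)=\frac1D+\frac1{\dist(y,\partial U)+\dist(\theta\cdot y,J)} .
\]
There is a $C^2$ map $\Psi:\{\omega<\omega_0\}\to\R^d/\Lambda$ such that $\Psi=\sigma$ on $U$, $\Psi=\mathrm{id}$ outside $U_D$, and
\[
\det\nabla\Psi=1,\qquad|\nabla\Psi-I|\le C\omega,\qquad|\nabla^2\Psi|\le C\omega^2 .
\]
\end{lem}

\begin{proof}
Divide $\R$ into intervals of length $D$. On an interval where $\psi$ has mean $a$, let $N=\lfloor a\rfloor+1$ on an initial fraction $a-\lfloor a\rfloor$ of it, and $N=\lfloor a\rfloor$ on the rest. Then $|\psi-N|\le2$, and $\psi-N$ has a primitive $S$ with $|S|\le2D$. Let $J$ consist of the endpoints and the switching points. The jump $N_c$ of $N$ at $c\in J$ is a bounded integer.

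Let $t(z)$ be a regularized distance to $U$ \cite[Chapter VI]{St}. It is comparable to $\dist(z,U)$ and smooth off $U$, with $|\nabla^jt|\le Ct^{1-j}$. Fix a function $\varphi$ supported in $[-1,1]$ such that $\varphi(x)+\max(x,0)$ is smooth. Let $\chi$ equal $1$ on $U_{D/4}$ and $0$ outside $U_{D/2}$, with $|\nabla^j\chi|\le CD^{-j}$. Define
\[
H(z)=\chi(z)\Big(S(\theta\cdot z)-\sum_{c\in J}N_c\,t(z)\,\varphi\Big(\frac{\theta\cdot z-c}{t(z)}\Big)\Big),
\]
the sum being zero on $U$.

Outside $U$ the sum cancels the kinks of $S$, so $H$ is $C^3$ there. Near a point of $U$ where $\omega$ is finite, $H=S(\theta\cdot z)$. Hence, on $\{\omega<\infty\}$, the function $b\cdot\nabla H$ is $C^2$, and $\theta\cdot\nabla H$ is $C^2$ modulo integers. On the support of $\chi$, only boundedly many terms of the sum are nonzero at each point, and where one is nonzero we have $1/t\le C\omega$. It follows that $|\nabla^jH|\le C\omega^{j-1}$ for $j=1,2,3$, away from the kinks in $U$.

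We use $H$ as a generating function. Set
\[
\mathsf A(z)=z+(b\cdot\nabla H)\,\theta,\qquad\mathsf Y(z)=z+(\theta\cdot\nabla H)\,b\ \bmod\Lambda .
\]
Both maps have Jacobian $1+\theta\cdot(\nabla^2H)\,b$. We have $|\mathsf A(z)-z|\le C$ and $|\nabla\mathsf A-I|\le C\omega$. If $\omega(y)<\omega_0$ with $\omega_0$ small, then $\omega$ is comparable to $\omega(y)$ on a large ball around $y$. The contraction principle then gives a unique solution of $\mathsf A(z)=y$, and it lies within distance $C$ of $y$.

Put $\Psi=\mathsf Y\circ\mathsf A^{-1}$. It has Jacobian $1$ and satisfies the derivative bounds. On $U$ we have $\mathsf A=\mathrm{id}$ and $\mathsf Y(z)=z+(\psi-N)(\theta\cdot z)\,b$, which equals $\sigma(z)$ modulo $\Lambda$. Outside $U_{D/2}$ both maps are the identity.
\end{proof}

\subsection{A hierarchy of charts}

In this subsection we work at the macroscopic scale. Cover a fixed large cube containing $\Sigma$ by cubes of side $\eta_0$, and subdivide them dyadically. The cubes of generation $j$ have side $\eta_j=2^{-j}\eta_0$.

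\begin{lem}[\textbf{Charts related by shears}]\label{lemcharts}\mbox{}\\
There are pairs $(b_i,\theta_i)_{1\le i\le i_*}$ and a constant $C$ such that the following holds for all small $\eta_0$. Each cube $Q$ of generation $j$ carries a diffeomorphism $u_Q$ into $\R^d$, with
\[
\det\nabla u_Q=m_0,\qquad\|\nabla u_Q\|_{C^2(Q)}\le C,\qquad\text{and strain at most }C\eta_j^2 .
\]
If $j\ge1$ and $Q^*$ is the parent of $Q$, then $u_Q=\sigma_{i_*}\circ\dots\circ\sigma_1\circ u_{Q^*}$. Here $\sigma_i$ is a lattice shear with data $(b_i,\theta_i)$ and a polynomial profile of degree at most two. On the range involved, $|\psi_i'|\le C\eta_j^2$ and $|\psi_i''|\le C\eta_j$.
\end{lem}

\begin{proof}
\emph{Step 1: enough shears} (compare \cite{And}). By the Poincar\'e lemma, the divergence-free homogeneous polynomial fields of degree $l$ are spanned by the fields $(\partial_aH)e_c-(\partial_cH)e_a$, with $H$ homogeneous of degree $l+1$. Such $H$ are spanned by powers of linear forms. So these fields are spanned by the fields $(\theta\cdot y)^lb$ with $b\perp\theta$. Lattice directions are dense, so we may take $b\in\Lambda$.

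Choose the first $d^2-1$ pairs so that the matrices $b_i\otimes\theta_i$ form a basis of the traceless matrices. By the inverse function theorem, any $M\in SL_d(\R)$ near $I$ is a product of the corresponding linear shears, with coefficients $O(|M-I|)$. Choose the remaining pairs to span the divergence-free quadratic fields.

\emph{Step 2: adapting a chart.} For $u$ with Jacobian $m_0$, let $\mathsf s_u=m_0^{-2/d}\nabla u^T\nabla u-I$. Call $u$ \emph{adapted at $z$} if $\mathsf s_u$ and $\nabla\mathsf s_u$ vanish at $z$. Suppose that $u=u_{Q^*}$ is adapted at the center of $Q^*$ and that $\|\nabla u\|_{C^2(Q^*)}\le A'$. At the center $z$ of $Q$ we then have $|\mathsf s_u|\le C\eta_j^2$ and $|\nabla\mathsf s_u|\le C\eta_j$, with $C=C(A')$. Take $u(z)$ as the origin of the target.

First compose $u$ with a matrix $M\in SL_d(\R)$, $|M-I|\le C\eta_j^2$, so that $v=Mu$ has $\mathsf s_v(z)=0$. Since $\det(I+\mathsf s_v)=1$, the derivatives of $\mathsf s_v$ at $z$ are traceless. They have size $O(\eta_j)$.

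Next, let $q$ be a homogeneous quadratic field. Composing $v$ with $\mathrm{id}+q$ adds $\nabla q+\nabla q^T$, expressed in the conformal frame $\nabla v(z)$, to the linear part of $\mathsf s_v$. The map $q\mapsto\nabla q+\nabla q^T$ is a bijection onto the linear fields of symmetric matrices: it is injective, and the dimensions agree. So one $q$ cancels that linear part. This $q$ is divergence-free and has coefficients $O(\eta_j)$.

Write $q=\sum_ia_i(\theta_i\cdot y)^2b_i$. The composition of the corresponding quadratic shears has the same $2$-jet as $\mathrm{id}+q$. The resulting chart $u_Q$ is adapted at $z$. The profiles satisfy the stated bounds, because the image of $Q$ has diameter $O(\eta_j)$. The norm $\|\nabla u\|_{C^2}$ has increased by at most $C(A')\eta_j$.

\emph{Step 3: starting the induction.} The map $x\mapsto(x_1,\dots,x_{d-1},\int_0^{x_d}m_0\,dx_d)$ is a $C^3$ diffeomorphism with Jacobian $m_0$. Adapt it at the center of each cube of generation $0$, by a unimodular linear map followed by quadratic shears. This gives $\|\nabla u_Q\|_{C^2}\le A_0$, with $A_0$ independent of $\eta_0\le1$. Take $A'=2A_0$, and take $\eta_0$ so small that $C(A')\sum_j\eta_j\le A_0$.
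\end{proof}

\subsection{Proof of Proposition \ref{proup}}

\emph{Step 1: the map $u$.} Blow up the cubes, charts and shears by the factor $L$, keeping their names. The charts now have Jacobian $m$ and second derivatives $O(1/L)$. Stop at the last generation with $\eta_j\ge L^{-1/4}$.

Let $D_j=c\,\eta_j^{-2}$ with $c$ small. The profiles of generation $j$ satisfy $|\psi_i'|\le D_j^{-1}$ and $|\psi_i''|\le C\eta_j/L\le D_j^{-2}$ on the range involved. We modify them elsewhere so that these bounds hold on $\R$.

Write $Q(s)=\{x\in Q:\dist(x,\partial Q)\ge s\}$. For a large constant $\Gamma$, put $\tau_0=0$ and $\tau_j=\tau_{j-1}+\Gamma(i_*+1)D_j$. Then $\tau_j\le CD_j$, which is much smaller than the side $L\eta_j$.

Start with $u=u_Q\bmod\Lambda$ on the cubes of generation $0$. Let $Q$ have generation $j\ge1$, and put $v_0=u_{Q^*}$ and $v_i=\sigma_i\circ v_{i-1}$. By induction, $u=v_0$ on $Q(\tau_{j-1})$. For $i=1,\dots,i_*$ in turn, choose a depth
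\[
s_i\in\tau_{j-1}+\Gamma iD_j+[0,D_j].
\]
Let $\Psi_i$ and $\omega_i$ be given by Lemma \ref{lemslip} for $\sigma_i$, $D_j$ and $U=v_{i-1}(Q(s_i))$. On $Q(s_i-\Gamma D_j/2)$, replace $u=v_{i-1}$ by $\Psi_i\circ v_{i-1}$. For $\Gamma$ large this changes nothing near the boundary of that cube. Afterwards $u=v_i$ on $Q(s_i)$. At the end $u=u_Q$ on $Q(\tau_j)$, as the induction requires.

The \emph{cores} are the sets $\{\omega_i\circ v_{i-1}\ge\omega_0\}$. Each lies within a bounded distance of the corresponding $\partial Q(s_i)$. Let $Z$ be a neighborhood, of large constant width, of the union of the cores, the faces of generation $0$, and $\partial\Omega$. Near $\Omega\setminus Z$ the map $u$ is $C^2$ and has Jacobian $m$. Decreasing $\omega_0$ and then $\eta_0$, we may apply Lemma \ref{lemdef} to its local inverses.

The last charts have strain $O(L^{-1/2})$, and in generation $j$ the maps $v_i$ have strain $O(1/D_j)$. Hence the strain and oscillation of the local inverses satisfy, at the corresponding points of $\Omega\setminus Z$,
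\begin{equation}\label{defW}
|\ep|^2+\kappa\le CW,\qquad W=\frac1L+\sum_{j\ge1}\ \sum_{Q\text{ of generation }j}\ \sum_i\min(1,\omega_i\circ v_{i-1})^2\,\one_{Q\setminus Q(\tau_j)} .
\end{equation}

\emph{Step 2: choice of the depths.} Fix $Q$ and $i$, and write $D=D_j$. The maps $v_{i-1}$ are uniformly bi-Lipschitz, so
\[
\min(1,\omega_i\circ v_{i-1})^2\le CD^{-2}+C\Big(1+|\dist(x,\partial Q)-s_i|+\dist(\theta_i\cdot v_{i-1}(x),J)\Big)^{-2}.
\]
Neither $v_{i-1}$ nor $J$ depends on the depths. The average of the last term over $s_i$ is at most $CD^{-1}(1+\dist(\theta_i\cdot v_{i-1},J))^{-1}$.

The image of the layer $Q\setminus Q(\tau_j)$ is covered by $C(L\eta_j/D)^{d-1}$ balls of radius $D$. On each, the integral of $(1+\dist(\theta_i\cdot y,J))^{-1}$ is at most $CD^{d-1}\log D$. We can therefore choose $s_i$ so that this term of $W$ has integral at most $C(L\eta_j)^{d-1}D^{-1}\log D$.

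There are $O(\eta_j^{-d})$ cubes of generation $j$. Together they contribute at most $CL^{d-1}\eta_j|\log\eta_j|$. Summing over $j$,
\begin{equation}\label{intW}
\int_\Omega W\le CL^{d-1}.
\end{equation}

Let $Z^j$ be the union of the cores of generation $j$. The corresponding terms of $W$ are bounded below near $Z^j$, and $Z^j$ lies near faces of total area $O(L^{d-1}/\eta_j)$. So for $1\le t\le CL$,
\[
|Z^j_t|\le CL^{d-1}\min\big(t^d\eta_j|\log\eta_j|,\ t/\eta_j\big)\le CL^{d-1}\,t^{(3d+1)/4}\,\eta_j^{1/2}|\log\eta_j| .
\]
With \eqref{mink}, this gives
\begin{equation}\label{Zt}
|Z_t|\le CL^{d-1}t^{(3d+1)/4}.
\end{equation}

\emph{Step 3: the energy away from the cores.} Let $h_\Lambda=g_\Lambda*\rho$. Then $(\Lambda,\nabla h_\Lambda)$ is a well separated state of unit density. By symmetry, the symmetric part of its mean stress is a multiple of $I$. Near the origin, $g_\Lambda-g-|x|^2/(2d)$ is harmonic. Its mean energy density is therefore
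\[
\gamma_\Lambda=\int\rho\,(g_\Lambda*\rho)=\alpha_\Lambda+\int\rho\,(g*\rho)+\frac1d\int|x|^2\rho=\alpha_\Lambda+c_\rho .
\]

Choose $y$ uniformly in $\R^d/\Lambda$, and transport this state by the local inverses of $u+y$. The state is periodic and the construction of Lemma \ref{lemdef} is local. We thus obtain a state $(X,\bE)$ for $m$ on $\Omega\setminus Z$. For fixed $x$, the point $u(x)+y$ is uniform on the torus, and the strain does not depend on $y$. By \eqref{expand} and \eqref{defW}, $\mathbb E\,\se\le\gamma_\Lambda+CW$. By \eqref{intW}, some $y$ gives
\begin{equation}\label{bulk}
\int_{\Omega\setminus Z}|\bE|^2\le\gamma_\Lambda\int\mu^{2-2/d}+CL^{d-1}.
\end{equation}

\emph{Step 4: filling the cores.} Set $\bE=0$ outside $\Omega$, and apply Lemma \ref{lemscreen}. By \eqref{Zt}, the field $\bE_0$ satisfies the bound \eqref{bulk} on all of $\R^d$. Also $\|\dv\bG\|_{L^1}\le CL^{d-1}$ and
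\[
\|\bG\|_{L^2}\le CL^{(d-1)/2}\sum_{t=2^i\ge1}t^{(9-5d)/8}\le CL^{(d-1)/2}.
\]

It remains to bound the cross term. Let $\chi$ be a Lipschitz cutoff that vanishes on $Z$ and outside $\Omega$, and equals $1$ on $\Omega\setminus Z_1$. The function $\phi=\chi\,m^{1-2/d}h_\Lambda(u+y)$ is bounded. By \eqref{piola}, $\bE_0-\nabla\phi$ is $O(W^{1/2})$ on $\Omega\setminus Z_{C_1}$. It is bounded on $Z_{C_1}$ and vanishes elsewhere. Hence
\[
\Big|\int\bE_0\cdot\bG\Big|\le\|\phi\|_{L^\infty}\|\dv\bG\|_{L^1}+\|\bE_0-\nabla\phi\|_{L^2}\|\bG\|_{L^2}\le CL^{d-1}.
\]
So $\int|\bE_0+\bG|^2\le\gamma_\Lambda\int\mu^{2-2/d}+CL^{d-1}$, and Lemma \ref{lemfield} concludes the proof. \qed

\section{Optimality: proof of Theorem \ref{th3}}\label{sec8}

\emph{Step 1: a single neutral ball beats the bulk.} Let $F_1=F(\{0\},\one_{B^1})$. Lieb and Narnhofer \cite{LN} observed that $\alpha\ge F_1$. We need the strict inequality.

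Let $X$ minimize $F(\cdot,\one_{B^N})$, and smear each charge uniformly over a ball of volume one. By Newton's theorem, smearing can only lower the interaction of two charges. The computation behind \eqref{thomson} then gives
\[
F(\one_{B^N})\ge NF_1+\int|\nabla h'|^2,\qquad-\Delta h'=\sum_{p\in X}\one_{p+B^1}-\one_{B^N}.
\]
We claim that $\int|\nabla h'|^2\ge c>0$ on every translate of $3B^1$ contained in $B^N$. Otherwise Lemma \ref{lemsep} and compactness would give finitely many translates of $B^1$ whose indicators sum to $1$ almost everywhere on $3B^1$. One of them would lie in the interior of $3B^1$, and its boundary would be covered by finitely many externally tangent balls. This is impossible. By \eqref{ident}, we conclude that $\alpha>F_1$.

\emph{Step 2: construction of the droplet.} Call a compact set $O$ \emph{admissible} if it is the support of $\one_O\,dx$ and satisfies \eqref{ass1}. Put $\Sigma=|O|^{-1/d}O$. Then $\one_\Sigma$ is the equilibrium measure of $V=-2w*\one_\Sigma+\dist(\cdot,\Sigma)^2$. By \eqref{remainder}, its remainder is $c_dn^{1-2/d}\mathsf R_n(O)$, where
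\[
\mathsf R_n(O)=F(\one_{aO})-\alpha n,\qquad a^d|O|=n .
\]
Suppose the theorem fails. Then $|\mathsf R_n(O)|\le C_O\,\epsilon_nn^{1-1/d}$ for every admissible $O$.

Fix a $(d-1)$-dimensional cube $P$, and disjoint closed subcubes $P_1,P_2,\dots$ of $P$, each at positive distance from the union of the others. Let $O_0$ be a ball disjoint from $P$. Suppose $O_{j-1}$ is a finite union of balls at positive distance from $\bigcup_{i\ge j}P_i$. Take $n'$ large and define $a$ by $a^d|O_{j-1}|=n'$. Form $O_j$ by adding $N$ disjoint balls of volume $a^{-d}$ centered on $P_j$, with $N$ comparable to $a^{d-1}$ times the area of $P_j$.

As a trial configuration for $aO_j$, use a minimizer for $aO_{j-1}$ together with the centers of the new balls. By Newton's theorem each new neutral ball does not interact with the rest. So with $n_j=n'+N$,
\[
\mathsf R_{n_j}(O_j)\le\mathsf R_{n'}(O_{j-1})-(\alpha-F_1)N<-j\,\epsilon_{n_j}n_j^{1-1/d},
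\]
provided $n'$ is large enough.

For fixed $n$, using a fixed trial configuration shows that $\mathsf R_n$ is upper semicontinuous under $L^1$ convergence of uniformly bounded sets. The volume added at each step can be made as small as we like. We can thus arrange that all these inequalities persist for the closure $O$ of $\bigcup_jO_j$.

Finally, $O$ is admissible. The added balls of radius at most $t$, and all accumulation points, lie in the $t$-neighborhood of $P$. The $t$-neighborhoods of the larger spheres have total volume at most $Ct\sum_j\mathrm{area}(P_j)\le Ct$. This contradicts our supposition. \qed

\appendix

\section{The auxiliary kernel: proof of Lemma \ref{lemk}}\label{app}

We show that for each $a\ge1$ there is a real radial Schwartz function $\phi_a$ such that
\begin{equation}\label{minorant}
\phi_a\le G_a,\qquad\hat\phi_a\ge0,\qquad\phi_a=G_a\ \text{and}\ \hat\phi_a=0\ \text{on }\Lambda\setminus\{0\},
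\end{equation}
and such that, for every $N$,
\begin{equation}\label{decay}
|\phi_a(x)|+|\hat\phi_a(x)|\le C_N\,e^{-ca}(1+|x|)^{-N}.
\end{equation}
Granting this, set
\[
k=\frac1{4\pi}\int_1^\infty\Big((G_a-\phi_a)\,a^{d/2-2}+\hat\phi_a\Big)\,da .
\]
Both $k-g_1$ and its Fourier transform decay rapidly, so $k-g_1$ is a Schwartz function. Since $\hat g=\hat g_1+\frac1{4\pi}\int_1^\infty G_a\,da$, we have
\[
\hat g-\hat k=\frac1{4\pi}\int_1^\infty\Big(\hat\phi_a\,a^{d/2-2}+G_a-\phi_a\Big)\,da .
\]
The lattice $\Lambda^*$ is a rotation of $\Lambda$, so the lemma follows from \eqref{minorant}. It remains to produce $\phi_a$.

\medskip\noindent\emph{Dimensions $8$ and $24$.} Let $j_0=1$ or $2$ respectively. Consider the map sending a radial Schwartz function to the values and radial derivatives of it and of its Fourier transform at the radii $\sqrt{2j}$, $j\ge j_0$. By \cite[Theorem 1.9]{CKMRV}, it is an isomorphism onto the quadruples of rapidly decreasing sequences. Its inverse is continuous by the open mapping theorem.

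Let $\phi_a$ have the values and derivatives of $G_a$ at these radii, and zero Fourier data. That $\phi_a\le G_a$ and $\hat\phi_a\ge0$ is how universal optimality \cite[Theorem 1.4]{CKMRV} is proved there. Every seminorm of the data is $O(e^{-a})$, which gives \eqref{decay}.

\medskip\noindent\emph{Dimension $2$.} We use Theorem 2.1 of \cite{OAI}, the construction in its Section 2, and its Lemma 6.2. Write $s=\frac{\sqrt3}2|x|^2$. They provide a set $\mathcal N$ of positive integers containing the values of $s$ on $\Lambda\setminus\{0\}$. They also provide linear maps $\mathbf a\mapsto p_{\mathbf a}$ and $\mathbf a\mapsto K_{\mathbf a}$, from summable lists to entire functions, with the following properties.
\begin{enumerate}
\item For $s\ge0$, $|p_{\mathbf a}(s)|\le C\|\mathbf a\|_{\ell^1}$ and $|K_{\mathbf a}(s)|+|K_{\mathbf a}'(s)|\le Ce^{-cs}\|\mathbf a\|_{\ell^1}$.
\item A list consists of three extra entries and one pair of entries for each $j\in\mathcal N$. This pair is a linear function of $(p_{\mathbf a}(j),p_{\mathbf a}'(j))$, with norm bounded independently of $j$.
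\item Given two lists, put $H_1=p_{\mathbf a_1}+K_{\mathbf a_2}$ and $H_2=p_{\mathbf a_2}+K_{\mathbf a_1}$. Then $\phi=e^{-2\pi s/5}H_1(s)$ is a radial Schwartz function, and $\hat\phi=e^{-2\pi s/5}H_2(s)$.
\item For each $a\ge1$ there is a function $\phi_a$ of this form with $\phi_a\le G_a$ and $\hat\phi_a\ge0$, for which $H_1-e^{2\pi s/5}G_a$ and $H_2$ have double zeros on $\mathcal N$.
\end{enumerate}
This gives \eqref{minorant}. We deduce \eqref{decay} by compactness.

For $\phi$ as in item 3, let $\|\phi\|_*$ be the infimum of $\|\mathbf a_1\|_{\ell^1}+\|\mathbf a_2\|_{\ell^1}$ over the lists representing it. By item 1, $|\phi|+|\hat\phi|\le C\|\phi\|_*e^{-2\pi s/5}$. We claim that
\begin{equation}\label{peetre}
\|\phi\|_*\le C\Big(\|\phi\|_{L^\infty}+\sum_{i=1,2}\sum_{j\in\mathcal N}\big(|H_i(j)|+|H_i'(j)|\big)\Big).
\end{equation}
If not, there is a sequence with $\|\phi\|_*=1$, represented by bounded lists, along which the bracket tends to $0$. By item 1, the values and derivatives of $K_{\mathbf a_i}$ on $\mathcal N$ stay in a compact subset of $\ell^1$. By item 2, the lists then converge in $\ell^1$ along a subsequence. The limit function vanishes identically and has $\|\phi\|_*=1$, a contradiction.

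For $\phi=\phi_a$, the sum in \eqref{peetre} is $O(e^{-ca})$ by item 4. Since $\hat\phi_a\ge0$, we have $\|\phi_a\|_{L^\infty}=\phi_a(0)$. Evaluate the Poisson formula
\[
\sum_{v\in\Lambda}\phi_a(tv)=t^{-2}\sum_{v\in\Lambda^*}\hat\phi_a(v/t)
\]
and its derivative in $t$ at $t=1$. The double zeros give
\[
\hat\phi_a(0)=-\frac12\sum_{v\in\Lambda\setminus\{0\}}v\cdot\nabla G_a(v),\qquad\phi_a(0)=\hat\phi_a(0)-\sum_{v\in\Lambda\setminus\{0\}}G_a(v).
\]
Both are $O(e^{-ca})$. Hence $\|\phi_a\|_*\le Ce^{-ca}$, which proves \eqref{decay}. \qed

\end{document}
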